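# Extending the limits of free evolution for ultracold atoms in orbit

Claude

*Autonomous unpublished manuscript*

**Abstract**

The size of an apparatus is usually taken to limit both the observation time and the effective temperature of an untrapped atomic cloud. A collimated cloud of radius $L$ keeps its size for a time of at most order $mL^2/\hbar$. In this paper we show that an orbit lifts this limit. Tidal and Coriolis forces confine an atom in two directions and give it a negative mass in the third, so that repulsive interactions can bind a condensate with no applied field. For the three-dimensional Gross–Pitaevskii equation on a circular orbit of angular frequency $\Omega$, we prove that a weakly interacting condensate of radius $L\gg\ell=\sqrt{\hbar/m\Omega}$ can keep its size for a time $\Omega^{-1}e^{cL/\ell}$, with $c>0$ a constant. Small perturbations grow at most polynomially during this time. The opposite regime, which extends to the Planck mass, is also discussed.

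## 1. Introduction

Bose–Einstein condensates are now produced on sounding rockets and on the International Space Station (ISS). [1,2] Matter-wave lensing in a drop tower has lowered their expansion energy to 38 pK in three dimensions, [3] and a recent ISS experiment followed a collimated condensate for 700 ms. [4] A lens only postpones the expansion, however, since diffraction and the remaining mean-field energy start it again. [5]

Thompson et al. [6] asked how much further the space environment could take such experiments. They concluded that the attainable temperature is ultimately set by the size of the apparatus, which limits the expansion time. Their remedy was to work in the open vacuum of space, where the apparatus can be very large. Self-bound droplets avoid expansion altogether, but they need attractive forces and high densities, [7] or a modulated scattering length. [8]

This leaves open whether an ordinary repulsive gas must expand at all. An orbiting laboratory is not an inertial frame, and its gravity gradient and rotation are normally treated as disturbances. Over several orbits they dominate the motion, and they can be put to use.

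The ingredients have a history. The negative inertia of orbital motion is familiar in galactic dynamics. [9] A negative effective mass lets repulsive atoms form bright solitons in optical lattices. [10] Closest to our mechanism, Kartashov, Malomed and Torner found solitons of a two-dimensional defocusing medium in a rotating parabolic guide. [11] Goodman, Narayan and Goldreich found classical orbiting fluid ellipsoids held together by the Coriolis force, and showed that they have many instabilities. [12] We know of no earlier proposal to bind an untrapped repulsive condensate by its orbit alone, and of no lifetime bound for such a state.

In this paper we first derive the limit obeyed by any collimated cloud, and then prove that an orbiting condensate exceeds it exponentially. The result concerns the mean-field equation on an ideal circular orbit. Sections 4 and 5 discuss where this description stops.

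## 2. Limits to free evolution

We say that a cloud is *held within $L$ for a time $T$* if $\langle r^2\rangle\le L^2$ throughout $0\le t\le T$, with no applied field. Any preparation is allowed before $t=0$.

*Ultracold atoms on a circular orbit*

Let $x$ point radially outward, $y$ along the track and $z$ normal to the orbit. We measure time in units of $1/\Omega$ and length in units of $\ell=\sqrt{\hbar/m\Omega}$. In Hill's approximation, [13] the Hamiltonian in the co-rotating frame is

$$\tfrac12\mathbf p^2-(xp_y-yp_x)-x^2+\tfrac12(y^2+z^2).$$

Write the wave function as $e^{-ixy}\psi$, set $p=p_y$, and drop a constant. The Hamiltonian becomes

$$H=h(p)-\tfrac32p^2,\qquad h(k)=\tfrac12\left[p_x^2+(x-2k)^2+p_z^2+z^2\right]-1. \tag{1}$$

The operator $h(k)$ has spectrum $\{0,1,2,\dots\}$. Its ground state is $\varphi(x-2k,z)$, where $\varphi=\pi^{-1/2}e^{-(x^2+z^2)/2}$. The transverse motion is therefore bound, while the motion along the track has mass $-m/3$. A condensate of $N$ atoms with scattering length $a>0$ obeys

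$$i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad \|\psi\|=1,\qquad g=4\pi Na/\ell. \tag{2}$$

*The limit for a collimated cloud*

For an ideal gas in orbit, the Heisenberg equations give

$$y(t)=y-3pt-2(x-2p)\sin t-2p_x(1-\cos t).$$

Hence $[y(t),y]=i(3t-4\sin t)$, and every state satisfies

$$\Delta y(0)\,\Delta y(t)\ge\tfrac12|3t-4\sin t|,\qquad\text{so that}\qquad T\le\tfrac13(2L^2+4). \tag{3}$$

Repulsion does not help in an inertial frame without tides. There the virial identity and the uncertainty relation give

$$\frac{d^2\langle r^2\rangle}{dt^2}=2\|\nabla\psi\|^2+3g\!\int|\psi|^4\ge\frac{9}{2L^2}.$$

Convexity then gives $0\le\langle r^2\rangle_{t=T/2}\le L^2-9T^2/(16L^2)$, so that

$$T\le\tfrac43L^2. \tag{4}$$

No lensing sequence can exceed (3) or (4).

*A condensate bound by the tide*

Orbital motion and repulsion together behave differently. Projecting (2) onto $\varphi$ suggests the equation $i\partial_tf=\tfrac32\partial_y^2f+(g/2\pi)|f|^2f$, which has bright solitons. This alone proves nothing about long times. Every excited transverse band is resonant with the soliton at some momentum, so the soliton is embedded in the continuum. [14] Excitations of positive and negative energy can also be created in pairs, which could make it unstable. The theorem below controls both effects in the full equation.

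Let $\|u\|_X=\|(1+h(p)+p^2)u\|$. This norm is equivalent to $\|u\|+\|\nabla^2u\|+\|(x^2+z^2)u\|$, so $X$ is an algebra.

**Theorem.** *There are constants $c,C,\varepsilon_0>0$ with the following property. For each $0<\varepsilon<\varepsilon_0$ there are a coupling $g=12\pi\varepsilon\,(1+O(\varepsilon))$ and a normalized state*

$$\psi_\varepsilon=\sqrt{\varepsilon/2}\;\mathrm{sech}(\varepsilon y)\,\varphi(x,z)+O(\varepsilon)\quad\text{in }L^2,$$

*of rms radius $(\pi/\sqrt{12})\,\varepsilon^{-1}(1+O(\varepsilon))$. Put $\mu=\frac32\varepsilon^2$, take any $T\le e^{c/\varepsilon}$, and let $\tau=1+\varepsilon^2T$. Then for $0\le t\le T$:*

*(i) Every solution $u$ of (2) linearized about $e^{-i\mu t}\psi_\varepsilon$ satisfies $\|u(t)\|\le C\varepsilon^{-1}\tau^2\|u(0)\|$.*

*(ii) If $\delta=\|\psi(0)-\psi_\varepsilon\|_X\le\varepsilon^4\tau^{-17}$, the solution of (2) satisfies*

$$\|\psi(t)-e^{-i\mu t}\psi_\varepsilon\|_X\le C\varepsilon^{-1}\tau^8\left(\delta+e^{-1/(8\varepsilon)}\right).$$

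*(iii) If $\psi(0)=\psi_\varepsilon$, the rms radius changes by at most $e^{-c/\varepsilon}$.*

Choose $\varepsilon=\ell/L$ and restore the units. For large $L/\ell$, a condensate with $N\simeq3\ell^2/(aL)$ atoms is then held within $L$ for

$$T=\Omega^{-1}e^{cL/\ell}. \tag{5}$$

This replaces the quadratic laws (3) and (4). By (iii), the mean expansion velocity over this time is exponentially small in $L/\ell$, and so is the corresponding effective temperature. The cloud retains its zero-point kinetic energy, but that energy does not turn into expansion.

## 3. Why does the condensate stay together?

We treat slow and fast atoms separately. Slow atoms cannot change band, and for them we use a modified equation that has an exact soliton. Fast atoms leave the soliton in a time of order $1/\varepsilon$, whereas pair creation needs a time of order $1/\varepsilon^2$. An exponential weight in momentum joins the two descriptions.

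Throughout, $\varepsilon$ is small, and $C$ and $\gamma$ denote positive constants independent of $\varepsilon$ and $T$. We work with $\Psi=\sqrt g\,\psi$, which removes $g$ from (2).

*The soliton profile*

Fix a smooth, odd, nondecreasing function $q$ with $q(p)=p$ for $|p|\le\frac15$, $|q|\le\frac14$, and $q$ constant for $p\ge\frac12$. Define

$$\tilde H=h(q(p))-\tfrac32q(p)^2 .$$

It agrees with $H$ for $|p|\le\frac15$. We seek an exact solution of

$$\tilde H\Phi+|\Phi|^2\Phi=\mu\Phi,\qquad \Phi=\varepsilon\,U(x,Y,z),\qquad Y=\varepsilon y. \tag{6}$$

Let $\kappa=p/\varepsilon$ be the momentum conjugate to $Y$, and let $\mathcal K$ be the domain of $h(0)^2$. This is an algebra of bounded functions of $(x,z)$. The norm

$$\|U\|_{\mathcal A}=\sum_{j=0}^2\int e^{|\kappa|}\,\|\partial_\kappa^j\hat U(\kappa)\|_{\mathcal K}\,d\kappa$$

also defines an algebra, because products become convolutions. We restrict to the real subspace on which

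$$U(x,-Y,z)=\overline{U(x,Y,z)},\qquad U(-x,-Y,z)=U(x,Y,z).$$

Both $\tilde H$ and the nonlinearity preserve these symmetries.

Equation (6) reads $U=G_\varepsilon(|U|^2U)$. With $\Pi_k$ the ground-state projection of $h(k)$ and $q=q(\varepsilon\kappa)$,

$$G_\varepsilon(\kappa)=\frac{\frac23\,\Pi_q}{1+q^2/\varepsilon^2}+\varepsilon^2(1-\Pi_q)\left(\mu+\tfrac32q^2-h(q)\right)^{-1}.$$

Compare this with $G_0=\frac23\Pi_0/(1+\kappa^2)$. Since $\mu+\frac32q^2\le\frac18$, the projection and the reduced resolvent are smooth in $q$ as operators on $\mathcal K$. The second term of $G_\varepsilon$ is therefore $O(\varepsilon^2)$.

For $|\kappa|\le1/(5\varepsilon)$, the first term differs from $G_0$ by $O(\varepsilon|\kappa|/(1+\kappa^2))=O(\varepsilon)$. For larger $|\kappa|$, both are $O(\varepsilon^2)$. The same orders hold for two $\kappa$-derivatives, so $G_\varepsilon-G_0=O(\varepsilon)$ as an operator on $\mathcal A$.

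Because $\int\varphi^4=1/2\pi$, the limiting equation has the solution

$$U_0=\sqrt{6\pi}\,\mathrm{sech}(Y)\,\varphi .$$

It lies in $\mathcal A$, since its transform decays as $e^{-\pi|\kappa|/2}$.

The linearization at $U_0$ is the identity minus a compact operator. Indeed, the range of $G_0$ consists of functions $f(Y)\varphi$, convolution with the transform of $\mathrm{sech}^2$ gains a $\kappa$-derivative, and $(1+\kappa^2)^{-1}$ gains decay. A null vector would be $f\varphi$, with $f$ real and even and $L_+f=0$, where

$$L_+=-\partial_Y^2+1-6\,\mathrm{sech}^2Y,\qquad L_-=-\partial_Y^2+1-2\,\mathrm{sech}^2Y .$$

The kernel of $L_+$ is spanned by the odd function $\mathrm{sech}'$, so the linearization is invertible. The contraction principle gives a solution of (6) with

$$\|U-U_0\|_{\mathcal A}\le C\varepsilon. \tag{7}$$

Set $g=\|\Phi\|^2$ and $\psi_\varepsilon=\Phi/\sqrt g$. Their stated forms, and the stated radius, follow from (7).

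In the true equation, $\Phi$ leaves the residual $\mathcal R=(H-\tilde H)\Phi$, which is supported in $|p|\ge\frac15$. The norm of $\mathcal A$ bounds $\hat U$ and $\partial_\kappa\hat U$ pointwise by $Ce^{-|\kappa|}$. Since $H-\tilde H=-2x(p-q)+\frac12(p^2-q^2)$, we obtain

$$\|\mathcal R\|_X+\|y\mathcal R\|\le e^{-1/(6\varepsilon)}. \tag{8}$$

The linearized equation in (i) is

$$i\partial_tu=(H-\mu)u+\mathcal Vu,\qquad \mathcal Vu=2|\Phi|^2u+\Phi^2\bar u, \tag{9}$$

where $\|\mathcal V\|\le C\varepsilon^2$.

*Slow atoms*

Let $D=\tilde H-\mu$ and $A=D+\mathcal V$. The operator $A$ is symmetric for the real inner product $(u,v)=\mathrm{Re}\langle u,v\rangle$. We show that solutions of $i\partial_tu=Au$ obey, for all $t\ge0$,

$$\|u(t)\|\le C\varepsilon^{-1}(1+\varepsilon^2t)\,\|u(0)\|. \tag{10}$$

The pair $\mathbf u=(u,\bar u)$ evolves under a Bogoliubov operator $\mathcal L$, which is $\sigma_3$ times a self-adjoint operator. It differs by $O(\varepsilon^2)$ from the self-adjoint operator $\mathcal L_0=\mathrm{diag}(D,-\bar D)$. The spectrum of $\mathcal L_0$ lies in

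$$(-\infty,-\tfrac78]\cup[-\tfrac18,\tfrac18]\cup[\tfrac78,\infty).$$

Let $P$ and $P_0$ be the Riesz projections of $\mathcal L$ and $\mathcal L_0$ for the circle $|\lambda|=\frac12$. The projection $P$ commutes with the flow and preserves pairs of the form $(u,\bar u)$. The projection $P_0$ acts on $u$ as the lowest-band projection $\Pi=\Pi_{q(p)}$. By the resolvent identity, $P-P_0=O(\varepsilon^2)$ as a map from $L^2$ to the domain of $\mathcal L_0$. We treat $\ker P$ and $\mathrm{Ran}\,P$ in turn.

For $\ker P$, consider the strong principal-value integral

$$\mathcal S=\frac1{2\pi}\sum_\pm\int\left(\mathcal L\pm\tfrac12-i\xi\right)^{-1}d\xi .$$

With $\mathcal L_0$ in place of $\mathcal L$, it equals $-1$, $0$ and $1$ on the three spectral intervals. The two integrands differ by $O(\varepsilon^2/(1+\xi^2))$, so $\sigma_3\mathcal S=1-P_0+O(\varepsilon^2)$.

The flow commutes with $\mathcal S$ and preserves the form $\langle\cdot,\sigma_3\,\cdot\rangle$. Hence $\langle\mathbf u,\sigma_3\mathcal S\mathbf u\rangle$ is conserved. On $\ker P$ it equals $(1+O(\varepsilon^2))\|\mathbf u\|^2$, so solutions there stay bounded.

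For $\mathrm{Ran}\,P$ we use Weinstein's coercivity estimate. [15] For real $f_1,f_2\in H^1(\mathbb R)$,

$$\langle f_1,L_+f_1\rangle+\langle f_2,L_-f_2\rangle\ge\gamma\|f_1+if_2\|_{H^1}^2-C\left[\langle f_1,\mathrm{sech}\rangle^2+\langle f_1,\mathrm{sech}'\rangle^2+\langle f_2,\mathrm{sech}\rangle^2\right]. \tag{11}$$

Given $u\in\mathrm{Ran}\,P$, write the $y$-transform of $\Pi u$ as $\hat f(p)\,\varphi(x-2q(p),z)$, and put

$$n^2=-(\Pi u,D\Pi u)=\int\left(\mu+\tfrac32q^2\right)|\hat f|^2dp .$$

Let $\theta$ be the projection onto $|p|\le\frac15$. We have

$$\varepsilon\|u\|\le Cn,\qquad \|u-(\theta f)\varphi\|\le Cn,\qquad (u,Du)=-n^2+O(\varepsilon^4\|u\|^2).$$

In $(u,\mathcal Vu)$, replace $u$ by $(\theta f)\varphi$ and $U$ by $U_0$. The error is $O(\varepsilon^2n\|u\|+\varepsilon^3\|u\|^2)=O(\varepsilon n^2)$. Up to this error, $-(u,Au)$ is the sum of two terms. One is the part of $n^2$ from $|p|>\frac15$. The other is $\frac32\varepsilon^2$ times the left side of (11), evaluated on $\theta f$ after the unitary rescaling to $Y$.

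Let $e_0,e_1,e_2$ be the unit vectors along $\Phi$, $i\Phi$ and $\partial_y\Phi$. They are orthonormal for $(\cdot,\cdot)$, by the symmetries of $\Phi$. By (7), the three normalized overlaps in (11) differ from the $(e_j,u)$ by $O(n)$. They enter with a factor $\varepsilon^2$, so this error is also absorbed. Thus

$$\gamma\varepsilon^2\|u\|^2\le-(u,Au)+C\varepsilon^2\sum_{j=0}^2(e_j,u)^2,\qquad u\in\mathrm{Ran}\,P. \tag{12}$$

Equation (6) is invariant under phase changes and translations in $y$. Hence $Ae_1=Ae_2=0$, and both vectors lie in $\mathrm{Ran}\,P$. The quantities $(u,Au)$ and $(e_0,u)$ are conserved, and $A$ is uniformly bounded on $\mathrm{Ran}\,P$.

Write $u=\alpha_1e_1+\alpha_2e_2+u'$, with $u'$ orthogonal to $e_1$ and $e_2$. Removing these components changes neither conserved quantity, so (12) gives $\|u'(t)\|\le C\varepsilon^{-1}\|u(0)\|$. Finally,

$$\dot\alpha_j=(A\,ie_j,u'),\qquad A\,ie_j=\mathcal V(ie_j)-i\mathcal Ve_j=O(\varepsilon^2).$$

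Integrating in time proves (10).

*Fast atoms*

Let $w=(1+\varepsilon^2y^2)^{-1}$. Fix a smooth even cutoff $0\le\chi(p)\le1$ that vanishes for $|p|\le\frac1{20}$ and equals one for $|p|\ge\frac1{10}$. We need a smoothing estimate of Kato's type, [16] uniform over all transverse bands:

$$\int_{\mathbb R}\|w\chi e^{-itH}f\|^2dt\le C\varepsilon^{-1}\|f\|^2. \tag{13}$$

It follows from the fact that the transverse motion repeats exactly after one orbit: $e^{-2\pi iH}=e^{3\pi ip^2}$. For a smooth function $b(p)$ that vanishes near zero,

$$b\,e^{isp^2}=\frac1{2is}\left(-i\left[y,\tfrac bp\,e^{isp^2}\right]-\left(\tfrac bp\right)'e^{isp^2}\right).$$

Apply this twice, and use $\|y^jw\|_\infty\le\varepsilon^{-j}$ for $j\le2$. The result is

$$\|w\chi^2e^{isp^2}w\|\le C\min\{1,(\varepsilon s)^{-2}\}.$$

The sum of these norms over $s\in3\pi\mathbb Z$ is at most $C/\varepsilon$. Schur's test, applied to the operator matrix with entries $w\chi^2e^{3\pi i(j-k)p^2}w$, then gives

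$$\sum_{k\in\mathbb Z}\|w\chi e^{3\pi ikp^2}f\|^2\le C\varepsilon^{-1}\|f\|^2 .$$

Replacing $f$ by $e^{-itH}f$ and integrating over $0\le t\le2\pi$ proves (13).

Write $\|\cdot\|_T$ for the norm of $L^2([0,T]\times\mathbb R^3)$. We also need the retarded estimate

$$\left\|\int_0^tw\chi^2e^{-i(t-s)(H-\mu)}wF(s)\,ds\right\|_T\le C\left(1+\varepsilon^{-1}\ln(2+T)\right)\|F\|_T. \tag{14}$$

To obtain it, divide the triangle $s<t$ dyadically, as in [17]. This gives $O(\ln(2+T))$ families of squares, together with unit triangles along the diagonal. Each square contributes a norm of at most $C/\varepsilon$, by (13) and its dual. The squares in one family are disjoint in both $s$ and $t$, so the whole family obeys the same bound. The diagonal contributes at most one, and (14) follows.

Now introduce the momentum weight

$$\eta(p)=\frac{\cosh(p/\varepsilon)}{\cosh(p/\varepsilon)+\cosh(1/(5\varepsilon))}.$$

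It satisfies $\eta\ge\frac12$ for $|p|\ge\frac15$, and $\eta\le2e^{-1/(10\varepsilon)}$ for $|p|\le\frac1{10}$. Being real and even, it commutes with complex conjugation. We claim that

$$\eta\,\mathcal V\eta^{-1}=\varepsilon^2\,wBw,\qquad\|B\|\le C. \tag{15}$$

Since $|(\ln\eta)'|\le1/\varepsilon$, we have $\|\eta\,e^{i\kappa Y}\eta^{-1}\|\le e^{|\kappa|}$. By (7), the transforms of $Y^j|U|^2$ and $Y^jU^2$ for $j\le4$ are integrable against $e^{|\kappa|}$, in the supremum norm over $(x,z)$. Hence $\|\eta Y^j\mathcal V\eta^{-1}\|\le C\varepsilon^2$.

Next commute the two factors $w^{-1}=1+Y^2$ through $\eta$ and $\eta^{-1}$. This produces only bounded multipliers, because $|\varepsilon^j\partial_p^j\eta^{\pm1}|\le C\eta^{\pm1}$ for $j\le2$. The claim follows.

Let $u$ solve (9), and put $v=\eta u$ and $S=\sup_{[0,T]}\|u\|$. The number $S$ is finite because $\mathcal V$ is bounded. We have $i\partial_tv=(H-\mu)v+\varepsilon^2wBwv$, so Duhamel's formula with (13) and (14) gives

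$$\|w\chi^2v\|_T\le C\varepsilon^{-1/2}\|u(0)\|+C\left(\varepsilon^2+\varepsilon\ln(2+T)\right)\|wv\|_T .$$

Fix $c\le\frac1{200}$ small enough that the last coefficient is below $\frac12$ for all $T\le e^{c/\varepsilon}$. Since $\|(1-\chi^2)v\|\le2e^{-1/(10\varepsilon)}S$, we find

$$\|wv\|_T\le C\varepsilon^{-1/2}\|u(0)\|+Ce^{-1/(10\varepsilon)}\sqrt T\,S .$$

Integrating $\frac d{dt}\|v\|^2\le C\varepsilon^2\|wv\|^2$ now yields

$$\sup_{[0,T]}\|v\|\le C\|u(0)\|+e^{-1/(10\varepsilon)}\sqrt T\,S. \tag{16}$$

*Joining the two estimates*

Because $H\theta=\tilde H\theta$, the slow part of $u$ satisfies

$$i\partial_t(\theta u)=A\,\theta u+\theta\mathcal V(1-\theta)u-(1-\theta)\mathcal V\theta u .$$

We have $\|(1-\theta)\eta^{-1}\|\le2$. Together with (15), this bounds both source terms by $C\varepsilon^2\|v\|$, and it also gives $\|(1-\theta)u\|\le2\|v\|$. Combining (10) and (16),

$$S\le C\varepsilon^{-1}\tau^2\left(\|u(0)\|+e^{-1/(10\varepsilon)}\sqrt T\,S\right).$$

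For $T\le e^{c/\varepsilon}$ the coefficient of $S$ on the right tends to zero with $\varepsilon$. This proves (i).

*The nonlinear equation*

We first extend (i) to the norm of $X$. Differentiating (9) in $y$ produces sources containing $\partial_y^j\mathcal V=O(\varepsilon^{2+j})$. By (i) and Duhamel's formula, each derivative costs a factor of at most $C(1+\varepsilon^3T\cdot\varepsilon^{-1}\tau^2)\le C\tau^3$. This bounds $p^2u$.

The function $\partial_tu$ solves (9) itself, and $h(p)u=i\partial_tu+(\mu+\frac32p^2-\mathcal V)u$. Therefore

$$\|u(t)\|_X\le M\|u(0)\|_X,\qquad M=C\varepsilon^{-1}\tau^8 .$$

Now write a solution of the full equation as $\Psi=e^{-i\mu t}(\Phi+u)$. Then $u$ obeys (9) with the additional source

$$\mathcal R+2\Phi|u|^2+\bar\Phi u^2+|u|^2u .$$

Since $X$ is an algebra, the solution continues as long as its norm stays bounded. While $\|u\|_X\le1$, (8) gives

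$$\|u(t)\|_X\le M\Big(\delta'+CT\sup_{[0,t]}\|u\|_X^2\Big),\qquad\delta'=\sqrt g\,\delta+e^{-1/(7\varepsilon)} .$$

Under the hypothesis of (ii), $TM^2\delta'\le C\varepsilon^{-4}\tau^{17}\delta'$ tends to zero with $\varepsilon$. Here we used $g=O(\varepsilon)$ and $17c<\frac17$. A continuity argument gives $\|u\|_X\le2M\delta'$ on $[0,T]$, and dividing by $\sqrt g$ proves (ii).

For $\delta=0$ this bound gives $\|u\|_X\le e^{-1/(10\varepsilon)}$. The commutator $[y,H]=i(p-2x)$ is bounded from $X$ to $L^2$, and $y\Phi$ is uniformly bounded. The real potential $|u|^2$ does not change $\|yu\|$. Hence

$$\frac d{dt}\|yu\|\le C\|u\|_X+\|y\mathcal R\|,$$

and $\|yu\|\le CTe^{-1/(10\varepsilon)}$. The norm of $X$ already controls $xu$ and $zu$, so (iii) follows. ∎

## 4. Limits to atom number

The theorem requires $Na\ll\ell$. In the opposite regime we use the Thomas–Fermi equations for $\rho=g|\psi|^2$ and the velocity $\mathbf v$ in the rotating frame:

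$$\partial_t\rho+\nabla\!\cdot(\rho\mathbf v)=0,\qquad(\partial_t+\mathbf v\!\cdot\!\nabla)\mathbf v+2\hat{\mathbf z}\times\mathbf v=(3x,0,-z)-\nabla\rho .$$

A vortex-free condensate has $\nabla\times\mathbf v=-2\hat{\mathbf z}$. Substitution verifies the stationary solution

$$\mathbf v=(b_1y,-b_2x,0),\qquad\rho=\tfrac12\left(R^2-\beta x^2-b_1^2y^2-z^2\right)_+ ,$$

where

$$b_1=\frac{3-\sqrt7}2,\qquad b_2=\frac{1+\sqrt7}2,\qquad\beta=b_1b_2=\frac{\sqrt7-2}2,\qquad R^5=15\,b_1\sqrt\beta\,\frac{Na}{\ell}.$$

This is the irrotational member of the classical family of [12], and it exists for every $N$. For a Planck mass of $^{87}$Rb ($1.5\times10^{17}$ atoms) on the ISS orbit, its semi-axes are about 0.39, 1.2 and 0.22 m. Its peak density is below $10^{12}\ \mathrm{cm^{-3}}$.

Unlike the soliton, it is unstable. A perturbation $\delta\mathbf v=\nabla\Theta$ obeys $(\partial_t+\mathbf v\cdot\nabla)^2\Theta=\nabla\cdot(\rho\nabla\Theta)$. As for rotating traps, [18] there are polynomial solutions. Take

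$$\Theta=e^{\lambda t}(a_0+a_1x^2+a_2y^2+a_3z^2+a_4xy),\qquad\sigma=\lambda^2 .$$

Matching the quadratic terms gives

$$\begin{pmatrix}\sigma+\beta&6+3\beta&\beta&-2\lambda b_2\\3b_1^2&\sigma+3-11\beta&b_1^2&2\lambda b_1\\1&1&\sigma+3&0\\4\lambda b_1&-4\lambda b_2&0&\sigma+1-6\beta\end{pmatrix}\begin{pmatrix}a_1\\a_2\\a_3\\a_4\end{pmatrix}=0 .$$

Using $b_1^2=1-3\beta$, $b_2^2=3+\beta$ and $4\beta^2+8\beta=3$, the determinant is

$$\sigma^4+7\sigma^3+(5+30\beta)\sigma^2+(272\beta-79)\sigma+610\beta-195 .$$

Its roots are approximately $-3.35$, $-2.86$ and $-0.394\pm0.220i$. The complex pair gives a growth rate of $0.17\,\Omega$, or about one e-folding per orbit. An orbit thus provides a trap-free equilibrium at the Planck mass, but not a passively stable one.

There is also a limit from finite $N$. For any pair interaction the centre of mass separates, and it obeys (3) with the right side of the uncertainty relation divided by $N$. The exact many-body holding time therefore cannot exceed $(2NL^2+4)/3$. Equation (5) belongs to the mean-field limit, in which $N\to\infty$ at fixed $Na$. At finite $N$ the gain over the ideal-gas bound is at most a factor $N$, and we have not proved how much of that factor is attained.

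## 5. Technology roadmap

We have not evaluated $c$, $C$ or $\varepsilon_0$, and the preparation tolerance in (ii) is strict and probably far from optimal. The figures below are leading-order estimates, and the theorem does not certify them.

Size and atom number: On the ISS orbit, $\Omega=1.13\times10^{-3}\ \mathrm{s^{-1}}$ and $\ell=0.80$ mm for $^{87}$Rb. A condensate of $10^5$ atoms has $\varepsilon\simeq0.22$ and an rms length of 3.3 mm. Its peak density is $7\times10^6\ \mathrm{cm^{-3}}$, and $\mu$ corresponds to a frequency of 13 µHz. By (3), an ideal gas cannot keep this length for more than about two orbits.

Vacuum: The effect appears over several orbits, so lifetimes of order $10^5$ s are needed. Scaling the lifetimes quoted in [6] suggests a pressure near $10^{-14}$ torr, which is the value anticipated there for a well-prepared wake shield. The atoms must also be shaded from sunlight and be insensitive to magnetic fields.

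State preparation: Besides its density profile, the soliton carries the phase $e^{-im\Omega xy/\hbar}$, which an astigmatic lens pulse can imprint. Errors in the initial position and velocity only set the whole cloud on a neighbouring orbit, because the centre of mass separates exactly.

Stray gradients: Comparing a stray potential with $\mu$ suggests that along-track gradients should be well below $3\varepsilon^4\Omega^2$. This is about $10^{-8}\ \mathrm{s^{-2}}$ in our example, and it is met a few metres from a 100 kg instrument. Orbital eccentricity and the Earth's oblateness lie outside our model and need separate study.
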